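\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\newcommand{\Ic}{I_{\mathrm{cub}}}
\newcommand{\Iq}{I_{\mathrm{quad}}}
\newcommand{\Io}{I_{\mathrm{mon}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Linear resolutions and algebra structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Herzog and Takayama \cite{HT} use iterated mapping cones for two purposes. They resolve monomial ideals with linear quotients, and they put DG algebra structures on certain other cones, among them the Taylor complex. One is led to ask whether the two can be combined. Let $R$ be a polynomial ring over a field $K$. Is the minimal free resolution of $R/I$ a DG algebra whenever $I$ has linear quotients, or whenever $I$ has a linear resolution?

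For arbitrary ideals the existence of such a structure was conjectured by Buchsbaum and Eisenbud \cite{BE} and disproved by Avramov \cite{A}; see \cite{Sr2,Kat,N} for later counterexamples. Avramov's example is explained by a Massey product in $\Tor^R(R/I,K)$. A ring with a linear resolution is Golod \cite{HRW}, so it has no such product, and the results for ideals with linear resolution or linear quotients have, to our knowledge, all been positive. They cover powers of the maximal ideal and, in characteristic $0$, the Eagon--Northcott complex (Srinivasan \cite{Sr1}), stable ideals (Peeva \cite{P}), matroidal ideals (Sk\"oldberg \cite{Sk1}), and the edge ideals of cointerval, threshold and split graphs \cite{Sk2,GMMP,BDSW}.

In this paper we show that the answer is negative over every field, and we determine the degrees in which it is negative. \emph{For each $d\geq 2$ there is a graded ideal with $d$-linear resolution, and for each $d\geq 3$ a squarefree monomial ideal with linear quotients generated in degree $d$, whose minimal free resolution has no DG algebra structure.} The product is not required to be commutative or homogeneous, and the statement remains true after completion. Theorem~\ref{main}, our main result, says more. Every resolution carries an $A_\infty$-structure, whose operations $m_3,m_4,\ldots$ correct the failure of associativity. Given $r$, our ideals can be chosen such that \emph{each of $m_3,\ldots,m_r$ is nonzero in every $A_\infty$-structure on the minimal resolution.}

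No invariant of the Koszul complex up to quasi-isomorphism can prove this, since the quadratic examples acquire a minimal DG algebra resolution modulo a regular variable (Corollary~\ref{lift}). We therefore work away from the origin. In Section~\ref{families} we construct ideals with linear resolution which have Massey products at another point. There the resolution is not minimal, and a single Massey product is no obstruction. But a DG algebra needs a certain size in order to carry many independent Massey products, and we show in Section~\ref{obstructions} that our resolutions are too small. The Massey products themselves are those of Avramov for $r=3$ and of Limonchenko (see \cite{BL}) for larger $r$. What is new is their realization inside linear resolutions, and the dimension count.

Section~\ref{positive} contains positive results. Under a strengthening of the regularity condition of \cite{HT}, Theorem~\ref{product} gives a closed formula for an associative product on the Herzog--Takayama resolution. It contains the theorems of \cite{P} and \cite{Sk1}, and applies to all polymatroidal ideals and, over an infinite field, to all products of ideals of linear forms. Regularity alone does not give a multigraded product (Example~\ref{intervals}). Finally we check that quadratic monomial ideals yield no counterexample, so that the above bounds for $d$ are sharp.

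\section{Two families of ideals with linear resolution}\label{families}

We use the notation of \cite{HT}. For a monomial ideal $I$, let $G(I)$ be its set of minimal monomial generators. The ideal has \emph{linear quotients} with respect to an order $u_1,\ldots,u_m$ of $G(I)$ if each ideal $(u_1,\ldots,u_{j-1}):u_j$ is generated by variables, and $\set(u_j)$ denotes the set of (indices of) these variables. If moreover $I$ is generated in one degree, then by \cite[Lemma 1.5]{HT} it has a linear resolution and
\begin{equation}\label{betti}
\beta_j(R/I)=\sum_{u\in G(I)}\binom{|\set(u)|}{j-1}\qquad\text{for } j\geq 1.
\end{equation}

Fix $r\geq 3$ and pairwise disjoint nonempty finite sets of variables $A_1,\ldots,A_r$, $B_1,\ldots,B_r$, called \emph{blocks}, where $A_1=\{x\}$ and $B_r=\{y\}$. The other $2r-2$ blocks are called \emph{large}. Put $A=A_2\cup\cdots\cup A_r$, $B=B_1\cup\cdots\cup B_{r-1}$ and
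\[
J=\bigl(ab\colon a\in A_i,\ b\in B_j,\ i\leq j,\ (i,j)\neq(1,r)\bigr)=x(B)+y(A)+L.
\]
Here $L$ is generated by the products with $2\leq i\leq j\leq r-1$.

\begin{Definition}
Let $R$ be the polynomial ring over $K$ in the variables of all blocks and two more variables $z,w$. We set
\begin{align*}
\Ic&=xy(A,B)+zJ,\\
\Iq&=J+w(A,B)+(x^2,\ y^2,\ w^2,\ xw,\ yw,\ xy-zw).
\end{align*}
Replacing the binomial $xy-zw$ by $xy$ we obtain a monomial ideal $\Io$.
\end{Definition}

\begin{Lemma}\label{linear}
{\rm (a)} The ideals $\Ic$ and $\Io$ have linear quotients.

{\rm (b)} The variable $z$ is regular on $R/\Iq$, and $\Iq$ has the same graded Betti numbers as $\Io$. In particular its resolution is linear.

{\rm (c)} Let $N$ be the number of variables of $R$, and $M=\sum_{i=2}^{r-1}(|A_i|+|B_i|)$. For each of the three ideals $I$ one has $\beta_j(R/I)\leq 2N^j+(M+3)^{j+1}$.
\end{Lemma}

\begin{proof}
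(a) Consider first $L$. Order the variables $a$ occurring in $L$ by increasing block index, the variables $b$ by decreasing block index, and the generators $ab$ lexicographically. If $ab\in L$, and $a'$ precedes $a$ and $b'$ precedes $b$, then $a'b$ and $ab'$ are earlier generators. Every earlier generator is divisible by such an $a'$ or $b'$. Hence $L$ has linear quotients.

We list the generators of $\Ic$ in the four groups
\[
xy(A,B),\qquad zx(B),\qquad zy(A),\qquad zL.
\]
Each group by itself has linear quotients. For a generator in the second, third or fourth group, the preceding groups contribute to the colon ideal exactly $(y)$, $(x)$ or $(x,y)$, respectively. For $\Io$ we take the groups
\[
w(w,x,y,A,B),\qquad x(x,y,B),\qquad y(y,A),\qquad L,
\]
and the contributions are $(w)$, $(w,x)$ and $(w,x,y)$.

(b) Let $C=K[z,A,B]$. Since $L\subset (A)\cap(B)$, the $C$-module
\[
C/L\ \oplus\ (C/(B))\,x\ \oplus\ (C/(A))\,y\ \oplus\ (C/(A,B))\,w
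\]
is a commutative $C/L$-algebra if we put $xy=zw$ and let all other products of two of $x,y,w$ be zero. The obvious maps between this algebra and $R/\Iq$ are inverse to each other. So $z$ is regular on $R/\Iq$. It is also regular on $R/\Io$, and $(\Iq,z)=(\Io,z)$.

(c) The first three groups contain at most $2N$ generators. The last one contains at most $M^2$ generators $u$, and these have $|\set(u)|\leq M+3$. Now apply (\ref{betti}) and (b).
\end{proof}

The term of order $j+1$ in (c) does not involve the blocks $B_1$ and $A_r$. This is what makes the count in the next section work.

\section{Obstructions to algebra structures}\label{obstructions}

We refer to Keller \cite{Ke} for the following notions. An \emph{$A_\infty$-algebra} is a complex $F$ with linear maps $m_k\colon F^{\otimes k}\to F$ of degree $k-2$, where $m_1=\partial$, which satisfy the Stasheff identities. A \emph{morphism} $\varphi\colon F\to G$ is a sequence of linear maps $\varphi_k\colon F^{\otimes k}\to G$ of degree $k-1$ such that for all $k$
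\begin{equation}\label{morphism}
\sum_{i,j}\pm\,\varphi_{k-j+1}\bigl(1^{\otimes i}\otimes m_j\otimes 1^{\otimes (k-i-j)}\bigr)
=\sum_{k_1+\cdots+k_p=k}\pm\, m_p(\varphi_{k_1}\otimes\cdots\otimes\varphi_{k_p}).
\end{equation}
It is \emph{strict} if $\varphi_k=0$ for $k>1$, and a \emph{quasi-isomorphism} if $\varphi_1$ is one. We use the signs of the bar construction. Then all signs in (\ref{morphism}) are $+$ on arguments of odd degree, and a DG algebra is an $A_\infty$-algebra with $m_2(a\otimes b)=(-1)^{|a|+1}ab$ and $m_k=0$ for $k\geq 3$.

By an \emph{$A_\infty$-structure on a free resolution} $F$ of $R/I$ we mean an $R$-linear one for which $F\to R/I$ is a strict morphism. Such structures always exist \cite{Bu}. We impose no condition of commutativity or homogeneity.

Two standard facts over a field will be needed \cite[Section 3]{Ke}. First, a quasi-isomorphism has an inverse up to homotopy. Second, by Kadeishvili's theorem, the homology $H$ of a DG algebra $E$ has an $A_\infty$-structure $(\mu_k)$ with $\mu_1=0$ and a morphism $\iota\colon H\to E$ inducing the identity on homology. These are constructed inductively. The map $\iota_1$ is any choice of representing cycles. For $k>1$, equation (\ref{morphism}) has the form $\iota_1\mu_k-\partial\iota_k=\Theta_k$, where $\Theta_k$ is already known and takes values in the cycles. One lets $\mu_k$ be the class of $\Theta_k$ and takes for $\iota_k$ any solution. If $E$ is multigraded, all choices can be made multigraded.

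Let $K'$ be a field, and let $E$ be the Koszul complex of the ring
\[
K'[A_1,\ldots,A_r,B_1,\ldots,B_r]\big/\bigl(J+(\text{squares of the variables})\bigr),
\]
with exterior generators $e_v$, where $\partial e_v=v$. Put $H=H(E)$. A \emph{type} is a set $\tau$ of blocks. We write $H^\tau$ for the sum of those multigraded components of $H$ whose degree is a product of one variable from each block in $\tau$. For $\Lambda\subset[r]$ let $\tau(\Lambda)=\{A_i,B_i\colon i\in\Lambda\}$, and set $V_i=H^{\tau(\{i\})}$.

\begin{Lemma}\label{koszul}
{\rm (a)} $\dim H^\tau\leq 4^r\prod_{X\in\tau}|X|$, and the classes $[ae_b]$ with $a\in A_i$, $b\in B_i$ form a basis of $V_i$.

{\rm (b)} $H^\tau=0$ if $\tau$ contains $B_1$ but not $A_1$, or $A_r$ but not $B_r$.

{\rm (c)} $H^{\tau(\Lambda)}=0$ for each interval $\Lambda\subset[r]$ with $2\leq|\Lambda|<r$.

{\rm (d)} The operations $\mu_k$ can be chosen multigraded and such that $\mu_r$ is injective on $V_1\otimes\cdots\otimes V_r$.
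\end{Lemma}

\begin{proof}
For a set $W$ of variables, let $\Delta_W$ be the simplicial complex of the subsets of $W$ whose product is not in $J$. The component of $E$ in the squarefree degree $W$ has the basis $(\prod_{v\in\sigma}v)\,e_{W\setminus\sigma}$ with $\sigma\in\Delta_W$. As in Hochster's formula it is, up to signs of the basis elements, the augmented cochain complex of $\Delta_W$. This gives (a). It also gives (b), since in these cases $\Delta_W$ is a cone whose apex is its vertex in $B_1$ or in $A_r$.

(c) Let $W=\{a_i,b_i,\ldots,a_j,b_j\}$ with $a_l\in A_l$ and $b_l\in B_l$. The facets of $\Delta_W$ are the sets $\{b_i,\ldots,b_{l-1},a_l,\ldots,a_j\}$ with $i\leq l\leq j+1$. Each of them after the first meets the union of the preceding ones in a nonempty simplex. Hence $\Delta_W$ is contractible.

(d) Choose $a_i\in A_i$ and $b_i\in B_i$ for all $i$, and put $f_i=[a_ie_{b_i}]$ and
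\[
c_{ij}=a_i\,e_{b_i}e_{a_{i+1}}e_{b_{i+1}}\cdots e_{a_j}e_{b_j}\qquad (i\leq j).
\]
Since $a_ib_l=0$ in $E$ for $i\leq l$ unless $(i,l)=(1,r)$, we have
\[
\partial c_{ij}+\sum_{i\leq l<j}c_{il}\,c_{l+1,j}=
\begin{cases}
0&\text{if }(i,j)\neq(1,r),\\
xy\,e_{b_1}e_{a_2}\cdots e_{b_{r-1}}e_{a_r}&\text{if }(i,j)=(1,r).
\end{cases}
\]
By (c), a multigraded operation $\mu_k$ with $2\leq k<r$ vanishes on $k$ consecutive factors $f_i$. So in Kadeishvili's construction we may take $\iota_{j-i+1}(f_i\otimes\cdots\otimes f_j)=c_{ij}$ for all $(i,j)\neq(1,r)$ and all choices of the variables. Then
\[
\mu_r(f_1\otimes\cdots\otimes f_r)=[xy\,e_{b_1}e_{a_2}\cdots e_{b_{r-1}}e_{a_r}].
\]
This is the class of the cochain dual to the edge $\{x,y\}$. It is not zero, because it takes the value $\pm1$ on the cycle with vertices $x,y,b_1,a_r$. Different tensors $f_1\otimes\cdots\otimes f_r$ have different multidegrees, and the assertion follows.
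\end{proof}

We now fix the sizes of the blocks. Let $q=2r$, and number the large blocks $X_1,\ldots,X_{q-2}$ in such a way that the last two are $B_1$ and $A_r$. Define \emph{weights}
\[
\omega(X_i)=q^q+q^i,\qquad \omega(A_1)=\omega(B_r)=0,\qquad \omega(\tau)=\sum_{X\in\tau}\omega(X).
\]
Two types of the same weight contain the same large blocks, as one sees from the expansion in base $q$. For an integer $n$ we let each block $X$ have $n^{\omega(X)}$ elements.

\begin{Theorem}\label{main}
Let $K$ be any field, let $r\geq 3$, and let $n$ be sufficiently large. Adjoin $s\geq 0$ further variables $t_1,\ldots,t_s$ to $R$, and let $I$ be $t_1\cdots t_s\Ic$ or $t_1\cdots t_s\Iq$. Then every $A_\infty$-structure on the minimal free resolution of $R/I$ satisfies
\[
m_\ell\neq 0\qquad\text{for all}\quad 3\leq \ell\leq r.
\]
In particular this resolution has no DG algebra structure. The same holds after localization or completion at the graded maximal ideal.
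\end{Theorem}

\begin{proof}
By base change it suffices to consider the minimal resolution $F$ over the completion $\widehat R$. Suppose it has an $A_\infty$-structure with $m_\ell=0$, where $3\leq\ell\leq r$. We discard the blocks $A_i,B_i$ with $\ell\leq i<r$ and rename $A_r,B_r$ as $A_\ell,B_\ell$. Lemma~\ref{koszul} will be applied to the remaining blocks, with $\ell$ in place of $r$ and with $K'$ the quotient field of $K[[z,t_1,\ldots,t_s]]$.

We first pass to a point where $z\neq0$. Let $T$ be the power series ring over $K'$ in the variables of the remaining blocks, and $\mathcal K$ its Koszul complex. Define $\widehat R\to T$ by sending $w$ to $xy/z$, the discarded variables to $0$, and all other variables to themselves. Then $IT\subset JT+(x^2,y^2)$. The tensor product of an $A_\infty$-algebra with a commutative DG algebra is an $A_\infty$-algebra, and we obtain strict morphisms of $A_\infty$-algebras over $K'$
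\begin{equation}\label{zigzag}
\bar F=F\otimes_{\widehat R}K'\ \longleftarrow\ F\otimes_{\widehat R}\mathcal K\ \longrightarrow\ E.
\end{equation}
The left one is a quasi-isomorphism, since $F$ is a finite free complex. Inverting it and $\iota$ up to homotopy, we get a morphism $\varphi\colon\bar F\to H$.

For $a\in A_i$ and $b\in B_i$ let $\varepsilon_{ab}$ be the basis element of $F_1$ which belongs to the generator $t_1\cdots t_szab$, respectively $t_1\cdots t_sab$, of $I$. Let $U_i\subset\bar F_1$ be the span of these elements. All elements of $\bar F_1$ are cycles. The element $\varepsilon_{ab}$ lifts to a cycle $\varepsilon_{ab}\otimes1-1\otimes\theta ae_b$ of $F\otimes\mathcal K$, with $0\neq\theta\in K'$. Therefore $\varphi_1$ maps $U_i$ isomorphically onto $V_i$. For an interval $\Lambda\subset[\ell]$ we write $U_\Lambda=\bigotimes_{i\in\Lambda}U_i$ and $\omega(\Lambda)=\omega(\tau(\Lambda))$, so that $\dim U_\Lambda=n^{\omega(\Lambda)}$.

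Next we count dimensions; the implied constants depend only on $r$. Let $\Lambda$ be an interval with $k$ elements, $2\leq k<\ell$. Then $\tau(\Lambda)$ contains either $2k$ large blocks, or $2k-1$ large blocks one of which is $B_1$ or $A_\ell$. Hence
\[
\omega(\Lambda)\geq(2k-1)q^q+q^{q-3}.
\]
As $2k-1<q$, this is larger than both $(2k-2)(q^q+q^{q-2})$ and $(2k-1)(q^q+q^{q-4})$. In Lemma~\ref{linear}(c) we have $N=O(n^{q^q+q^{q-2}})$ and $M=O(n^{q^q+q^{q-4}})$, and the factor $t_1\cdots t_s$ does not change the total Betti numbers. Thus
\[
\dim\bar F_{2k-2}=O(n^{\omega(\Lambda)-1}).
\]
Denote by $\varphi_k^\tau$ the component of $\varphi_k$ in $H^\tau$, and consider the linear map
\[
\Phi_\Lambda=\bigl(m_k,(\varphi_k^\tau)_\tau\bigr)\colon\ U_\Lambda\longrightarrow\bar F_{2k-2}\oplus\bigoplus_{\omega(\tau)<\omega(\Lambda)}H^\tau.
\]
By Lemma~\ref{koszul}(a) its target has dimension $O(n^{\omega(\Lambda)-1})$. So the induced map $1\otimes\Phi_\Lambda\otimes1$ on $U_{[\ell]}$ has rank $O(n^{\omega([\ell])-1})$. For large $n$ we can therefore choose $0\neq\xi\in U_{[\ell]}$ with
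\begin{equation}\label{kill}
(1\otimes\Phi_\Lambda\otimes1)(\xi)=0\qquad\text{for all intervals $\Lambda$ with $2\leq|\Lambda|<\ell$}.
\end{equation}

Finally we evaluate (\ref{morphism}) on $\xi$. Every term on the left vanishes: for $j=1$ because the $U_i$ consist of cycles, for $1<j<\ell$ by (\ref{kill}), and for $j=\ell$ by assumption. The operations $\mu_p$ are multigraded and $\mu_1=0$. So the component of type $\tau([\ell])$ of the right hand side gives
\begin{equation}\label{last}
0=\mu_\ell\,\varphi_1^{\otimes\ell}(\xi)+\sum\mu_p\bigl(\varphi_{k_1}^{\tau_1}\otimes\cdots\otimes\varphi_{k_p}^{\tau_p}\bigr)(\xi).
\end{equation}
The sum runs over $2\leq p<\ell$, the decompositions of $[\ell]$ into consecutive intervals $\Lambda_1,\ldots,\Lambda_p$ of sizes $k_1,\ldots,k_p$, and the decompositions of $\tau([\ell])$ into disjoint, possibly empty, types $\tau_1,\ldots,\tau_p$.

Suppose that one of the summands is not zero. Then $\omega(\tau_i)\geq\omega(\Lambda_i)$ for all $i$. For $k_i\geq2$ this follows from (\ref{kill}), and for $k_i=1$ from $\varphi_1(U_j)=V_j$. Both sides add up to $\omega([\ell])$, so all these inequalities are equalities, and $\tau_i$ contains the same large blocks as $\tau(\Lambda_i)$. In particular $B_1\in\tau_1$ and $A_\ell\in\tau_p$. Lemma~\ref{koszul}(b) forces $A_1\in\tau_1$ and $B_\ell\in\tau_p$. Hence $\tau_i=\tau(\Lambda_i)$ for all $i$. But $2\leq k_i<\ell$ for some $i$, and then $H^{\tau_i}=0$ by Lemma~\ref{koszul}(c).

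Thus the sum in (\ref{last}) vanishes, and $\mu_\ell\,\varphi_1^{\otimes\ell}(\xi)=0$. This contradicts Lemma~\ref{koszul}(d).
\end{proof}

If one only wants to exclude a DG algebra structure, much smaller blocks suffice.

\begin{Example}\label{small}
Let $r=3$, and let each of $B_1,A_2,B_2,A_3$ have $n\geq16$ elements. Then the minimal resolution of the ideal
\[
\Ic=xy(B_1,A_2,B_2,A_3)+zx(B_1,B_2)+zy(A_2,A_3)+z(A_2)(B_2)
\]
in $4n+3$ variables has $m_3\neq 0$ for every $A_\infty$-structure.

Indeed, for $\ell=3$ the sum in (\ref{last}) vanishes for every $\xi$: one of the two factors is $\varphi_1$, so the other one has type $\tau(\{1,2\})$ or $\tau(\{2,3\})$. Hence it is enough to find $\xi\neq0$ which is killed by $m_2\otimes1$ and $1\otimes m_2$. Since $T$ is flat over the polynomial ring in these $4n+3$ variables, $F\otimes T$ resolves $T/JT$. As in (\ref{zigzag}) it follows that $H(\bar F)$ is the Koszul homology algebra of $T/JT$, which agrees with $H$ in squarefree degrees. By Lemma~\ref{koszul}(c), $m_2$ therefore maps $U_1\otimes U_2$ and $U_2\otimes U_3$ into $\partial\bar F_3$.

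In a multigraded basis of $F$ all degrees are squarefree, and only the matrix entries which are scalar multiples of $z$ survive in $\bar F$. So $\partial\bar F_3$ lies in the span of those basis elements of $F_2$ whose degree does not involve $z$. They belong to $xy(A,B)$, and their number is $\binom{4n}{2}$. Thus we impose at most $2n\binom{4n}{2}=4n^2(4n-1)$ linear conditions on a space of dimension $n^4$, and $\xi$ exists for $n\geq16$.
\end{Example}

\section{DG algebra structures on mapping cones}\label{positive}

In this section DG algebras are associative and graded commutative, and elements of odd degree have square zero. Let $I\subset R=K[x_1,\ldots,x_n]$ be a monomial ideal with linear quotients, and $M(I)$ the set of monomials in $I$. The \emph{decomposition function} $g$ assigns to $v\in M(I)$ the first generator which divides $v$. We write $v=g(v)c(v)$. By \cite[Lemma 1.7]{HT} this is the only factorization $v=uc$ with $u\in G(I)$ and $\set(u)\cap\supp(c)=\emptyset$.

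The function $g$ is \emph{regular} if $\set(g(x_su))\subset\set(u)$ for $u\in G(I)$ and $s\in\set(u)$. In this case, by \cite[Theorem 1.12]{HT}, the iterated mapping cone $F$ resolving $R/I$ has in degree $i\geq 1$ the basis $f(\sigma;u)$, where $u\in G(I)$, $\sigma\subset\set(u)$ and $|\sigma|=i-1$. Its differential is $\partial f(\emptyset;u)=u$ and
\begin{equation}\label{HT}
\partial f(\sigma;u)=-\sum_{s\in\sigma}(-1)^{|\{t\in\sigma\colon t<s\}|}\bigl(x_sf(\sigma\setminus s;u)-c(x_su)f(\sigma\setminus s;g(x_su))\bigr)
\end{equation}
for $\sigma\neq\emptyset$, with the convention that $f(\sigma;u)=0$ if $\sigma\not\subset\set(u)$. Since $c(x_su)\neq1$, this resolution is minimal.

For $v=x_1^{a_1}\cdots x_n^{a_n}$ we put $v_{\leq s}=x_1^{a_1}\cdots x_s^{a_s}$.

\begin{Definition}\label{strong}
The function $g$ is \emph{strongly regular} if for all $v,w\in M(I)$ and all $s\notin\set(g(v))$ such that $v_{\leq s}$ divides $w$, one has $s\notin\set(g(w))$.
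\end{Definition}

Taking for $w$ a multiple of $v$, we see that such a function is regular.

\begin{Example}\label{easy}
(a) Let $I$ be stable, with $\set(u)=\{i\colon i<\max\supp(u)\}$ as in \cite[Example 1.1]{HT}. Then $s\notin\set(g(v))$ if and only if $v_{\leq s}\in I$.

(b) Let $I$ be squarefree stable, with $\set(u)=\{i\notin\supp(u)\colon i<\max\supp(u)\}$ as in \cite[Example 1.2]{HT}. Then $s\notin\set(g(v))$ if and only if $v_{\leq s}\in I$ or $x_s$ divides $v$.

(c) Let $I=(x_{1a_1}\cdots x_{da_d}\colon a\in P)$, where $P$ is a poset ideal in a product of $d$ chains. Order the generators by a linear extension of $P$, and the indices $(i,j)$ lexicographically. The set of the generator belonging to $a$ is $\{(i,j)\colon j<a_i\}$. So $(i,j)\notin\set(g(v))$ if and only if some $x_{ij'}$ with $j'\leq j$ divides $v$.

In all three cases it follows that $g$ is strongly regular.
\end{Example}

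An ideal is \emph{polymatroidal} if it is generated in one degree by monomials with the exchange property of \cite[Lemma 1.3]{HT}. Let $\mathcal P$ be the set of all monomials which divide one of its generators. By \cite{HH}, $\mathcal P$ is a discrete polymatroid: for each monomial $v$, the maximal elements among the divisors of $v$ in $\mathcal P$ all have the same degree $\rho(v)$.

\begin{Lemma}\label{poly}
A polymatroidal ideal has linear quotients and a strongly regular decomposition function with respect to the decreasing lexicographic order.
\end{Lemma}

\begin{proof}
For $v\in M(I)$ construct a divisor $u\in\mathcal P$ of $v$ by making the exponents of $x_1,x_2,\ldots$ in turn as large as possible. Then $u_{\leq s}$ is maximal among the divisors of $v_{\leq s}$ in $\mathcal P$. Hence $u$ is a generator, $u=g(v)$, and $\deg g(v)_{\leq s}=\rho(v_{\leq s})$.

If a generator precedes $u\in G(I)$ and first differs from it at $x_s$, then it is divisible by $x_su_{\leq s}$. Conversely, if $x_su_{\leq s}\in\mathcal P$, then $g(x_su)$ precedes $u$. So $I$ has linear quotients, and $\set(u)=\{s\colon x_su_{\leq s}\in\mathcal P\}$.

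Let $v,w,s$ be as in Definition~\ref{strong}. Extend $g(v)_{\leq s}$ to a maximal divisor of $x_sw_{\leq s}$ in $\mathcal P$. Since $x_sg(v)_{\leq s}\notin\mathcal P$, the exponent of $x_s$ does not grow, and the result divides $w_{\leq s}$. Hence $\rho(x_sw_{\leq s})=\rho(w_{\leq s})=\deg g(w)_{\leq s}$, so that $x_sg(w)_{\leq s}\notin\mathcal P$.
\end{proof}

Like Sk\"oldberg \cite{Sk1}, we obtain $F$ from a two-sided Koszul complex and define the product by a contracting homotopy. Our homotopy lives on the Koszul complex instead of $F$. There it is compatible with the multiplication, a property which is exploited for the de Rham homotopy by Miller and Rahmati \cite{MR}.

Let $X=R[y_1,\ldots,y_n]\langle e_1,\ldots,e_n\rangle$ be the Koszul complex with $\partial e_i=x_i-y_i$, and let $\epsilon\colon X\to R\subset X$ be the DG $R$-algebra map with $\epsilon(y_i)=x_i$ and $\epsilon(e_i)=0$. Define an $R$-linear map $\eta\colon X\to X$ by
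\[
\eta(y^ae_\sigma)=\sum_{i>\max\sigma}y_1^{a_1}\cdots y_{i-1}^{a_{i-1}}\,\frac{x_i^{a_i}-y_i^{a_i}}{x_i-y_i}\,x_{i+1}^{a_{i+1}}\cdots x_n^{a_n}\;e_ie_\sigma,
\]
where $\max\emptyset=0$. Then $\partial\eta+\eta\partial=\epsilon-\id$. For $n=1$ this is immediate. In general $\eta=\sum_i\id^{\otimes(i-1)}\otimes\eta_i\otimes\epsilon^{\otimes(n-i)}$, with $\eta_i$ the map for the $i$th variable, and the resulting sum telescopes. For homogeneous $a,b\in X$ we set
\[
a*b=a\,\eta(b)-(-1)^{|a|}\eta(a)\,b.
\]
This is a graded form of the double product attached to a Rota--Baxter operator.

\begin{Lemma}\label{star}
The operation $*$ is associative. One has $b*a=(-1)^{(|a|+1)(|b|+1)}a*b$, $a*a=0$ for $|a|$ even, and
\[
\partial(a*b)=(\partial a)*b-(-1)^{|a|}a*\partial b-\epsilon(a)b+(-1)^{|a|}a\,\epsilon(b).
\]
\end{Lemma}

\begin{proof}
The last three assertions follow by expanding the definition and substituting $\partial\eta=\epsilon-\id-\eta\partial$. Let $C$ be the $R$-span of the elements $y^ae_\sigma$ with $\sigma\neq\emptyset$ and $a_j=0$ for $j>\max\sigma$. Then $\eta(X)\subset C$, $C\cdot C\subset C$ and $\eta(C)=\epsilon(C)=0$. Therefore $\eta(a)\eta(b)=-\eta\partial(\eta(a)\eta(b))$. By the Leibniz rule $\partial(\eta(a)\eta(b))\equiv-a*b$ modulo $C$. Hence $\eta(a*b)=\eta(a)\eta(b)$. It follows that both $(a*b)*c$ and $a*(b*c)$ are equal to
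\[
a\,\eta(b)\eta(c)-(-1)^{|a|}\eta(a)\,b\,\eta(c)+(-1)^{|a|+|b|}\eta(a)\eta(b)\,c.\qedhere
\]
\end{proof}

For a monomial $v$ let $v(y)$ be the same monomial in the variables $y_i$, and let $Y\subset X$ be the DG ideal generated by all $v(y)$ with $v\in M(I)$. We define a surjective $R$-linear map of degree one
\[
\pi\colon Y\to F_{\geq1},\qquad \pi(v(y)e_\sigma)=c(v)f(\sigma;g(v)).
\]

\begin{Theorem}\label{product}
Let $I$ have linear quotients and a strongly regular decomposition function. Then the minimal free resolution $F$ of $R/I$ is a multigraded DG algebra with the product
\[
\pi(a)\,\pi(b)=\pi(a*b)\qquad\text{for}\quad a,b\in Y.
\]
\end{Theorem}

\begin{proof}
Let $D_0\subset X$ be the ideal generated by the elements $e_su(y)$ with $u\in G(I)$ and $s\notin\set(u)$. Then $D=D_0+\partial D_0$ is the DG ideal generated by these and the corresponding elements $(x_s-y_s)u(y)$.

We claim that $D=\Ker\pi$. If $s\notin\set(u)$ and $v$ is a multiple of $u$, then $s\notin\set(g(v))$, and hence $g(x_sv)=g(v)$. This shows that $\pi(D)=0$. Conversely, modulo $D$ we have $v(y)\equiv c(v)\cdot g(v)(y)$, and $u(y)e_\sigma\equiv0$ for $\sigma\not\subset\set(u)$. So $Y/D$ is generated by the elements $u(y)e_\sigma$ with $\sigma\subset\set(u)$, which $\pi$ maps to a basis. This proves the claim. Moreover,
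\begin{equation}\label{chain}
\partial\pi(a)=\epsilon(a)-\pi(\partial a)\qquad\text{for all }a\in Y,
\end{equation}
since both sides vanish on $D$, and on the above generators this is the description of the differential of $F$.

To see that the product is well defined we must show that $D*Y\subset D$. For this it suffices that $\eta(D)$ is contained in the DG ideal $D:Y$. The $R$-module $D_0$ is spanned by monomial multiples $a$ of the elements $e_su(y)$. Only indices $i>s$ occur in the formula for $\eta(a)$, so $\eta(a)$ is a multiple of $e_su_{\leq s}(y)$. For $v\in M(I)$ strong regularity yields $s\notin\set(g(u_{\leq s}v))$, that is, $e_su_{\leq s}(y)v(y)\in\Ker\pi=D$. Thus $\eta(D_0)\subset D:Y$. For $a\in D_0$ we then also have $\eta(\partial a)=-a-\partial\eta(a)\in D:Y$.

Associativity, commutativity and the Leibniz rule now follow from Lemma~\ref{star} and (\ref{chain}). All maps are multigraded if $y_i$ and $e_i$ are given the degree of $x_i$.
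\end{proof}

\begin{Corollary}
The minimal free resolution of $R/I$ is a DG algebra if $I$ is stable, squarefree stable or polymatroidal, or if $K$ is infinite and $I$ is a product of ideals generated by linear forms.
\end{Corollary}

\begin{proof}
The monomial cases follow from Example~\ref{easy} and Lemma~\ref{poly}. Conca and Tsakiris \cite[Section 4]{CT} show that the minimal resolution of a product of ideals of linear forms is obtained from that of an ideal as in Example~\ref{easy}(c) by substituting linear forms for the variables. Such a substitution preserves DG algebra structures.
\end{proof}

In Theorem~\ref{product} one cannot replace strongly regular by regular.

\begin{Example}\label{intervals}
To each interval $C\subset[5]$ we attach a monomial $u_C$ in the variables $x_1,\ldots,x_5,t_0,\ldots,t_5$:
\[
u_\emptyset=t_0\cdots t_5,\quad u_{\{i\}}=t_{i-1}t_ix_i,\quad u_{[i,i+1]}=t_ix_ix_{i+1},\quad u_{[i,j]}=x_ix_j\ \ (j\geq i+2).
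\]
Order them by decreasing $|C|$. An interval preceding $C$ has an endpoint outside $C$, and for $s\notin C$ the first generator dividing $x_su_C$ belongs to the smallest interval containing $C$ and $s$. So the $u_C$ generate an ideal with linear quotients, $\set(u_C)$ consists of the $x_s$ with $s\notin C$, and $g$ is regular. We show that $F$ has no multigraded DG algebra structure.

Suppose it has one, and let a bar denote the substitution $x_i=0$, $t_i=1$. Put $a=f(\emptyset;x_1x_3)$, $b=f(\emptyset;x_2x_4)$, $h=f(\emptyset;u_\emptyset)$, $p=f(\{4\};u_{\{2\}})$ and $q=f(\{2\};u_{\{4\}})$. Comparing degrees in the $x_i$ we find $\bar a\bar b=0$ and $\bar b\bar h=\lambda\bar p+\lambda'\bar q$ with $\lambda,\lambda'\in K$. These are not both zero, because $\partial(\bar b\bar h)=-\bar b$.

For a monomial $m$ in the $t_i$, let $F^m$ be spanned by the basis elements whose degree in the $t_i$ divides $m$. It is a subcomplex, stable under multiplication by $a$, and it resolves the quotient by the corresponding generators. After setting all $t_i=1$, the complex $F^{t_1t_2}/F^1$ is therefore a shifted free resolution of the cyclic module generated by $x_2$ with annihilator $(x_1x_3,x_4,x_5)$. The element $\bar p$ is a cycle in $\bar F^{t_1t_2}/\bar F^1$ and for degree reasons not a boundary, so it represents the class of the relation $x_4$ in $\Tor_1$. Multiplication by $a$ is a nullhomotopy for $x_1x_3$. All such homotopies induce the same map on $\Tor$, and the Koszul resolution shows that this map does not kill the class of $x_4$. Hence $\bar a\bar p\in\bar F^{t_1t_2}\setminus\bar F^1$. On the other hand $\bar a\bar q\in\bar F^{t_3t_4}$, and $\bar F^{t_1t_2}\cap\bar F^{t_3t_4}=\bar F^1$. Thus $\bar a(\bar b\bar h)=0$ forces $\lambda=0$. The same argument with $x_3x_5$ in place of $x_1x_3$ gives $\lambda'=0$, a contradiction.
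\end{Example}

It remains to see that the binomial in $\Iq$ cannot be avoided. For edge ideals the next statement is conjectured in \cite{BDSW}. The mapping cone in its proof is studied in \cite{GMMP}, where it is shown to be a DG algebra if the comparison map $\psi$ is multiplicative. We only have to observe that this hypothesis can be carried along in an induction.

\begin{Proposition}\label{quadrics}
If $I$ is a monomial ideal with $2$-linear resolution, then the minimal free resolution $F$ of $R/I$ is a DG algebra.
\end{Proposition}

\begin{proof}
By polarization we may assume that $I$ is the edge ideal of a graph. Its complement is chordal by Fr\"oberg's theorem \cite{F}, and so has a simplicial vertex $x$. This means that $I=I'+xP$, where $P$ is generated by variables, $I'\subset P$ is a smaller edge ideal of the same kind (possibly zero), and neither involves $x$. We prove by induction that $F$ is a graded DG algebra which has a graded DG algebra map to the Koszul complex $\mathcal K(Q)$ for every ideal $Q\supset I$ generated by variables. For the zero ideal this is trivial.

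Let $F'$ be the resolution for $I'$, let $\psi\colon F'\to\mathcal K(P)$ be such a map, and adjoin to $F'$ an exterior variable $e$ with $\partial e=x$. Let $F\subset\mathcal K(P)\times F'\langle e\rangle$ consist of the pairs $(k,a+eb)$ such that $k\equiv\psi(a)$ modulo $x$, and such that the two entries, as well as their boundaries, have the same component in degree $0$. This is a DG subalgebra. Each of its elements is uniquely a sum of elements
\[
\alpha(a)=(\psi(a),a),\qquad\beta(k)=(xk,(\partial k)_0\,e),\qquad\gamma(b)=(0,eb)
\]
with $a\in F'$, $k\in\mathcal K(P)_{\geq1}$ and $b\in F'_{\geq1}$. One has $\partial\gamma(b)=x\alpha(b)-\beta(\psi(b))-\gamma(\partial b)$, where the last term is omitted if $|b|=1$. So $F_{\geq1}$ is the mapping cone belonging to the exact sequence $0\to xI'\to I'\oplus xP\to I\to0$, and $F$ resolves $R/I$. It is minimal, because $F'_i$ is generated in degrees $>i$ for $i\geq1$.

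If $x\notin Q$, then $P\subset Q$, and we take the map $F\to\mathcal K(P)\to\mathcal K(Q)$. If $x\in Q$, we take $F\to F'\langle e\rangle\to\mathcal K(Q)$, extending the map given for $F'$ by $e\mapsto e_x$.
\end{proof}

Ideals of linear forms are resolved by Koszul complexes. Together with Lemma~\ref{linear} and Theorem~\ref{main} we therefore obtain the two statements announced in the introduction.

\begin{Corollary}
Let $K$ be a field and $d\geq1$.

{\rm (a)} All graded ideals with $d$-linear resolution in polynomial rings over $K$ have a minimal DG algebra resolution if and only if $d=1$.

{\rm (b)} All monomial ideals with $d$-linear resolution have one if and only if $d\leq2$. The same is true for the squarefree monomial ideals with linear quotients which are generated in degree $d$.
\end{Corollary}

\begin{Corollary}\label{lift}
The existence of a minimal DG algebra resolution does not lift modulo a regular element. For $I=\Iq$ as in Theorem~\ref{main}, the variable $z$ is regular on $R/I$, and the minimal resolution $F$ of $R/I$ has no DG algebra structure, whereas the minimal resolution $F/zF$ of $R/(I,z)$ over $R/(z)$ has one.
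\end{Corollary}

\begin{thebibliography}{GMMP}

\bibitem[A]{A} L.~L. Avramov, Obstructions to the existence of multiplicative structures on minimal free resolutions, Amer. J. Math. {\bf 103} (1981), 1--31.

\bibitem[BDSW]{BDSW} D. Bronshvayg, R. Diethorn, M. Stinson-Maas and R. Wang, A DG algebra structure for the edge ideal of any split graph, arXiv:2610.40540.

\bibitem[BE]{BE} D. Buchsbaum and D. Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, Amer. J. Math. {\bf 99} (1977), 447--485.

\bibitem[BL]{BL} V. Buchstaber and I. Limonchenko, Massey products, toric topology and combinatorics of polytopes, arXiv:1912.12705.

\bibitem[Bu]{Bu} J. Burke, Higher homotopies and Golod rings, arXiv:1508.03782.

\bibitem[CT]{CT} A. Conca and M.~C. Tsakiris, Resolution of ideals associated to subspace arrangements, arXiv:1910.01955.

\bibitem[F]{F} R. Fr\"oberg, On Stanley--Reisner rings, Banach Center Publ. {\bf 26} (1990), Part 2, 57--70.

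\bibitem[GMMP]{GMMP} H. Geller, D. Martin, M. Mastroeni and H. Potts-Rubin, DG algebra structures on mapping cones with an application to edge ideals, arXiv:2609.34020.

\bibitem[HH]{HH} J. Herzog and T. Hibi, Discrete polymatroids, J. Algebraic Combin. {\bf 16} (2002), 239--268.

\bibitem[HRW]{HRW} J. Herzog, V. Reiner and V. Welker, Componentwise linear ideals and Golod rings, Michigan Math. J. {\bf 46} (1999), 211--223.

\bibitem[HT]{HT} J. Herzog and Y. Takayama, Resolutions by mapping cones, Homology Homotopy Appl. {\bf 4} (2002), 277--294.

\bibitem[Ka]{Kat} L. Katth\"an, The structure of DGA resolutions of monomial ideals, J. Pure Appl. Algebra {\bf 223} (2019), 1227--1245.

\bibitem[Ke]{Ke} B. Keller, Introduction to $A$-infinity algebras and modules, Homology Homotopy Appl. {\bf 3} (2001), 1--35.

\bibitem[MR]{MR} C. Miller and H. Rahmati, Transferring algebra structures on complexes, arXiv:2007.08040.

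\bibitem[N]{N} M. Nelson, Uniform and relative non-associativity on minimal free resolutions, arXiv:2611.08740.

\bibitem[P]{P} I. Peeva, $0$-Borel fixed ideals, J. Algebra {\bf 184} (1996), 945--984.

\bibitem[Sk1]{Sk1} E. Sk\"oldberg, Resolutions of modules with initially linear syzygies, arXiv:1106.1913.

\bibitem[Sk2]{Sk2} E. Sk\"oldberg, The minimal resolution of a cointerval edge ideal is multiplicative, preprint, 2016.

\bibitem[Sr1]{Sr1} H. Srinivasan, Algebra structures on some canonical resolutions, J. Algebra {\bf 122} (1989), 150--187.

\bibitem[Sr2]{Sr2} H. Srinivasan, The non-existence of a minimal algebra resolution despite the vanishing of Avramov obstructions, J. Algebra {\bf 146} (1992), 251--266.

\end{thebibliography}
\end{document}
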